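\documentclass[reqno]{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{ntn}[nul]{Notation}
\newtheorem{rec}[nul]{Recollection}
\newtheorem{qst}{Question}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}[nul]{Corollary}

\def\spoke{\Yright}
\def\CP{\mathbb{CP}}
\def\Cmu{\mathbb{CP}^{\infty}_{\mu_p}}
\def\vot{v_1^{\mu_p}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\m{\mathfrak{m}}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\def\Nm{\mathrm{Nm}}
\def\pr{\mathrm{pr}}
\def\Sym{\mathrm{Sym}}
\def\tmf{\mathrm{tmf}}
\def\Tmf{\mathrm{Tmf}}
\def\Abar{\overline{A}}
\def\Rhat{\widehat{R}}

\begin{document}

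\title{Euler classes and $\mu_p$-orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hahn, Senger and Wilson that the height $p-1$ Morava $E$-theory is $\mu_p$-orientable and that $\tmf(2)$ is $\mu_3$-orientable. The proof consists in showing that one Euler class is a transfer. It uses neither slices nor the Hopkins--Miller calculation, and it applies at every height at which the formal group has an automorphism of order $p$.

We also give a direct proof of their theorem on the span of $\vot$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The formal inverse gives an action of $C_2$ on each Lubin--Tate theory at the prime $2$, and Hahn and Shi proved that the resulting $C_2$-spectra are Real orientable \cite{HS}. Hahn, Senger and Wilson \cite{HSW} introduced a version of Real orientability that makes sense for $C_p$ at any prime, and they established it at height $p-1$. Our purpose is to give a simpler proof of their theorem. We begin with their definitions.

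\begin{cnstr}[Wilson]
Let $C_p$ rotate the factors of $Y=(\CP^\infty)^{\times p}$. The multiplication $m:Y\to\CP^\infty$ is invariant, and classifies an equivariant line bundle $L$, the tensor product of the $p$ tautological bundles. The $C_p$-space $\Cmu$ is the fiber of $m$. Equivalently, it is the circle bundle of $L$.
\end{cnstr}

\begin{ntn}
Write $S^{\spoke}$ for the cofiber of the fold map $(C_p)_+\to S^0$, and $S^{1+\spoke}$ for its suspension. Stably there is a cofiber sequence
\begin{equation}\label{eq:spoke}
S^{1+\spoke}\to (C_p)_+\otimes S^2\to S^2.
\end{equation}
The space $\Cmu$ is $\Omega^\infty\Sigma^{1+\spoke}\underline{\Z}$, so the unit of $\underline{\Z}$ gives an equivariant map $S^{1+\spoke}\to\Cmu$. On underlying spaces this is the inclusion of the $2$-skeleton of $(\CP^\infty)^{\times p-1}$.
\end{ntn}

\begin{dfn}[{\cite[Definition 1.4]{HSW}}]
Let $R$ be a $C_p$-ring spectrum. A \emph{$\mu_p$-orientation} of $R$ is an equivariant extension of the suspended unit $S^{1+\spoke}\to\Sigma^{1+\spoke}R$ to a map
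\[\Sigma^\infty\Cmu\to\Sigma^{1+\spoke}R.\]
\end{dfn}

We prove the following two theorems.

\begin{thm}\label{thm:E}
Let $\Gamma$ be a formal group of finite height over a perfect field $k$ of characteristic $p$, and let $C_p$ act on the Lubin--Tate theory $E(k,\Gamma)$ through an automorphism of $\Gamma$ over $k$ of order $p$. Then the Borel $C_p$-spectrum $E(k,\Gamma)$ is $\mu_p$-orientable.
\end{thm}

\begin{thm}\label{thm:tmf}
The $3$-local connective $C_3$-ring spectrum $\tmf(2)$ is $\mu_3$-orientable.
\end{thm}

\begin{rmk}
Theorem \ref{thm:E} for the Honda formal group of height $p-1$ over $\F_{p^{p-1}}$ is \cite[Theorem 1.8]{HSW}, and Theorem \ref{thm:tmf} is \cite[Theorem 1.9]{HSW}. Question 1 of that paper asks about general formal groups of height $n(p-1)$, and Theorem \ref{thm:E} answers it for all actions through the Morava stabilizer group by an element of order $p$. To our knowledge the additional cases are new for odd $p$. For $p=2$ we recover the Real orientability proved in \cite{HS}.
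\end{rmk}

The second main result of \cite{HSW} concerns a class $\vot:S^{2\rho}\to\Sigma^\infty\Cmu$. Given a $\mu_p$-orientation of $R$, this class determines a submodule of $\pi^e_{2p-2}R$, called its \emph{span}. We recall the definition in Section \ref{sec:span}, where we reprove the result by an argument independent of Sections \ref{sec:orient} and \ref{sec:euler}.

\begin{thm}[{cf.\ \cite[Theorems 1.13 and 1.14]{HSW}}]\label{thm:span}
For every $\mu_3$-orientation of $\tmf(2)$, the span of $v_1^{\mu_3}$ equals $\pi_4^e\tmf(2)$. If $E=E(k,\Gamma)$ is as in Theorem \ref{thm:E} and has height $p-1$, then for every $\mu_p$-orientation the span of $\vot$ generates the $k$-vector space $\pi^e_{2p-2}E/(p,\m^2)$.
\end{thm}

\subsection{Euler classes and transfers}

The proof of orientability in \cite{HSW} is by obstruction theory. Its first half builds a slice cell structure on $\Sigma^\infty\Cmu$, using a calculation of the equivariant cohomology of $\Cmu$ and a theorem of Almkvist and Fossum \cite{AF} on modular symmetric powers. Its second half shows that the obstruction groups vanish, using the Hopkins--Miller differentials \cite{Nave} for $E_{p-1}$ and Wilson's computation of the slices of $\tmf(2)$ \cite{Wilson}.

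We use none of these ingredients. By \eqref{eq:spoke}, a map to $\Sigma^{1+\spoke}R$ is a non-equivariant class of degree $2$ together with a nullhomotopy of its transfer. The twisted Euler class $a$ of $L$ vanishes on the circle bundle $\Cmu$. So we obtain such a map as soon as we can write $a$ as a transfer.

To do that, we compute the Euler class of $L^{\otimes p^2}$ in two ways. It is the pullback of $a$ along the $p^2$th power map of $Y$, and because the height is finite this pullback has an equivariant left inverse $\sigma$. It is also $\phi(a)$, where $\phi$ is induced by the fiberwise power map $L\to L^{\otimes p^2}$. Hence $a=\sigma\phi(a)$. Modulo the maximal ideal, the map $\phi$ is a transfer, essentially because an automorphism $g\neq 1$ of order $p$ satisfies $1+g+\dots+g^{p-1}=0$. Inverting an operator of the form $1-T$ then shows that $a$ is a transfer.

\begin{rmk}
The external inputs are the Goerss--Hopkins--Miller theorem, the Thom isomorphism, Weierstrass preparation, and the underlying homotopy ring of $\tmf(2)$ with its $C_3$-action. The evenness theorems of \cite{HSW}, which are of interest in their own right, are bypassed and not reproved.
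\end{rmk}

\begin{rmk}
Several of our tools are borrowed. The link between $\mu_p$-orientations and classes of trace zero is already in \cite{HSW}, following the use of such classes by Hopkins and Miller. Norming a wedge of spheres indexed by monomials is a method of Hill, Hopkins and Ravenel \cite{HHR}, also used in \cite{HSW}. Weierstrass preparation for the $p^r$-series is used as in \cite[\S5]{HKR}, and elements of trace one play their usual role from Galois theory. Section \ref{sec:span} follows the outline of \cite[\S\S6--7]{HSW}; what is added there is Lemma \ref{lem:traceless}, which replaces the description of $\pi_*E_{p-1}$ as a representation.
\end{rmk}

\subsection{Looking ahead}

Hu, Kriz, Somberg and Zou \cite{HKSZ} construct an odd primary candidate for $\mathrm{BP}_{\mathbb{R}}$, and conjecture that a variant of it maps to Lubin--Tate theories. Our argument does not produce such a map. Nor does it compute any obstruction groups, so it leaves the following question open.

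\begin{qst}
Are all of the spectra in Theorem \ref{thm:E} homotopically even in the sense of \cite{HSW}?
\end{qst}

\subsection{Notation and Conventions}

\begin{itemize}
\item Spectra are $p$-local, and $\gamma$ is a generator of $C_p$. We write $\Lambda=\pi_2^e\Sigma^\infty\Cmu$. It is the submodule of $\pi_2^e\Sigma^\infty Y=\Z_{(p)}^{\,p}$ where the coordinates sum to zero.

\item Except at the end of Section \ref{sec:examples}, all $C_p$-spectra are Borel. Thus $\pi_*^{C_p}Z=\pi_*Z^{hC_p}$, and an equivariant map is an equivalence if it is an isomorphism on the underlying homotopy groups $\pi^e_*$. For a ring $R$ we abbreviate $\pi_*^eR$ to $R_*$. We use the same symbol for an equivariant class and its restriction.

\item We write $\tr:\pi_*^eZ\to\pi_*^{C_p}Z$ for the transfer and $\Tr=\sum_j\gamma^j$ for the algebraic trace, which is its restriction. Transfers commute with equivariant maps and satisfy the Frobenius relation $\tr(z)\cdot b=\tr(z\cdot b)$ for equivariant $b$. In particular, a non-equivariant map $\psi:Z\to Z'$ has an equivariant transfer $\tr(\psi):Z\to Z'$. It induces $\sum_j\gamma^j\psi\gamma^{-j}$ on $\pi_*^e$, and it sends $b\in\pi_*^{C_p}Z$ to $\tr(\psi b)$.

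\item An $\mathbb{E}_\infty$-ring $A$ with $C_p$-action has a \emph{norm} $A^{\otimes p}\to A$, the counit of the adjunction between $\mathbb{E}_\infty$-rings with and without action. It is a ring map, equivariant for the cyclic action on the source, and it sends $b_0\otimes\dots\otimes b_{p-1}$ to $\prod_j\gamma^jb_j$.

\item Power series rings over graded rings are taken in the graded sense.
\end{itemize}

\section{Orientation theory}\label{sec:orient}

In this section we reduce orientability to a statement about the Euler class of $L$. We work with the following class of rings.

\begin{dfn}\label{dfn:LT}
An $\mathbb{E}_\infty$-ring $R$ with $C_p$-action is of \emph{Lubin--Tate type} if:
\begin{enumerate}
\item $R_*$ is concentrated in even degrees and is degreewise complete at a finitely generated invariant homogeneous ideal $\m$, whose quotient $K_*=R_*/\m$ is a graded field of characteristic $p$.
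\item The formal group law of $R$ has finite height $h$ over $K_*$.
\item $C_p$ acts trivially on $K_*$, but non-trivially on $R^*(\CP^\infty)/\m$. Here $C_p$ acts trivially on the space $\CP^\infty$.
\end{enumerate}
\end{dfn}

Fix such a ring $R$ for this section and the next, together with a complex orientation $x$ and its formal group law $F$.

\begin{ntn}\label{ntn:coords}
Let $A=R^{Y_+}$, an $\mathbb{E}_\infty$-ring with $C_p$-action. With a suitable numbering of the projections $\pr_j:Y\to\CP^\infty$, we have
\[A_*=R_*\llbracket x_0,\dots,x_{p-1}\rrbracket,\qquad x_j=\gamma^j(\pr_0^*x)=\pr_j^*(\gamma^jx).\]
The quotient $\Abar=A_*/\m=K_*\llbracket x_0,\dots,x_{p-1}\rrbracket$ is a domain, on which $C_p$ acts by permuting the variables and fixing the coefficients.

Modulo $\m$, write $\gamma x=g(x)$. Since $\gamma x$ is again a complex orientation, $g(x)=x+\cdots$. By condition (3), $g$ is an automorphism of $F$ over $K_*$ of order exactly $p$. Let $c=m^*x$ be the first Chern class of $L$. In $\Abar$ we have
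\begin{equation}\label{eq:c}
c=x_0+_Fg^{-1}(x_1)+_F\dots+_Fg^{-(p-1)}(x_{p-1})
\qquad\text{and}\qquad \gamma c=g(c),
\end{equation}
where the powers of $g$ are taken under composition. The second formula holds because $m$ is invariant.
\end{ntn}

\begin{cnstr}\label{cnstr:euler}
Let $M$ be the spectrum of sections of $S^L\otimes R$ over $Y$, that is, the spectrum of maps from the Thom spectrum $Y^{-L}$ to $R$. It is an $A$-module with $C_p$-action. The zero section $S^0\to S^L$ defines the \emph{Euler class}
\[a\in\pi_0^{C_p}M.\]
Non-equivariantly, $M$ is free of rank one over $A$ on the Thom class $U\in\pi_2^eM$, and $a=cU$. By the \emph{constant term} of an element $fU$ we mean that of the power series $f$.
\end{cnstr}

\begin{prop}\label{prop:criterion}
Suppose that $a=\tr(y)$ for some $y\in\pi_0^eM$ whose constant term lies in $\m$. Then $R$ is $\mu_p$-orientable.
\end{prop}

\begin{proof}
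Write $y=fU$ with $f\in R^2(Y)$, and let $i:\Cmu\to Y$ be the projection of the circle bundle. The bundle $i^*L$ is equivariantly trivial. Restriction along $i$ therefore gives an equivariant map $M\to\Sigma^2R^{(\Cmu)_+}$ taking $y$ to $i^*f$ and $a$ to zero. Thus $\tr(i^*f)=0$. By \eqref{eq:spoke}, the equivariant map
\[\Sigma^\infty_+\Cmu\to(C_p)_+\otimes\Sigma^2R\]
with components $\gamma^j(i^*f)$ lifts to $\Sigma^{1+\spoke}R$. Let $\theta$ be the restriction of a lift to the summand $\Sigma^\infty\Cmu$, and let
\[\alpha:\Sigma^{1+\spoke}R\to\Sigma^{1+\spoke}R\]
be the $R$-linear extension of $\theta|_{S^{1+\spoke}}$. If $\alpha$ is an equivalence, then $\alpha^{-1}\theta$ is a $\mu_p$-orientation.

On homotopy groups $\alpha$ is an endomorphism of the finite free module $R_*\otimes\Lambda$, so it is enough to prove that it is injective modulo $\m$. Work modulo $\m$, and let $f_1$ be the linear part of $f$. The composite of $\alpha$ with the map to $(C_p)_+\otimes\Sigma^2R$ is given on $K_*\otimes\Lambda$ by the $p$ linear forms $\gamma^jf_1$. We claim that these are a basis for all linear forms in $x_0,\dots,x_{p-1}$, which will finish the proof.

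Since $cU$ is invariant, $\gamma^jU=(c/g^j(c))\,U$, and the series $c/g^j(c)$ has constant term $1$. As $f$ has no constant term, the linear part of the equation $\Tr(fU)=cU$ reads
\[\Tr(f_1)=x_0+\dots+x_{p-1}.\]
So $f_1=\kappa x_0$ for an element $\kappa\in K_0[C_p]$ of augmentation $1$. The ring $K_0[C_p]$ is local, so $\kappa$ is a unit, and the claim follows.
\end{proof}

\section{The Euler class of $L$ is a transfer}\label{sec:euler}

This section contains the main argument. We will prove:

\begin{thm}\label{thm:transfer}
There is a class $y\in\pi_0^eM$, with constant term in $\m$, such that $a=\tr(y)$.
\end{thm}

Together with Proposition \ref{prop:criterion}, this gives:

\begin{cor}\label{cor:LT}
Every ring of Lubin--Tate type is $\mu_p$-orientable.
\end{cor}

\begin{cnstr}
Define $M'$, $a'$ and $U'$ as in Construction \ref{cnstr:euler}, with $L^{\otimes p^2}$ in place of $L$. There are two equivariant maps
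\[[p^2]^*,\ \phi:M\to M'.\]
The first is pullback along the $p^2$th power map $[p^2]:Y\to Y$. This map commutes with $m$, and so pulls $L$ back to $L^{\otimes p^2}$. The second is the $A$-module map induced by the fiberwise map $S^L\to S^{L^{\otimes p^2}}$, $z\mapsto z^{\otimes p^2}$. Both respect zero sections, so
\begin{equation}\label{eq:two-ways}
[p^2]^*a=a'=\phi a\qquad\text{in }\pi_0^{C_p}M'.
\end{equation}
We set $q=p^{2h}$, so that $[p^2]_F(x)$ is a unit multiple of $x^q$ modulo $\m$. The only reason for using $p^2$ rather than $p$ is to have $q>p$ when $h=1$.
\end{cnstr}

We need one lemma about each of the two maps.

\begin{lem}\label{lem:split}
There is an equivariant map $\sigma:M'\to M$ with $\sigma\circ[p^2]^*\simeq\mathrm{id}$. On $\pi^e_*$ it is $R_*$-linear and preserves constant terms.
\end{lem}

\begin{proof}
Modulo $\m$, the series $[p^2]^*x_j\in R_*\llbracket x_j\rrbracket$ is a unit multiple of $x_j^q$. By Weierstrass preparation in each variable, every element of $\pi_*^eM'=A_*U'$ has a unique expression
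\begin{equation}\label{eq:weierstrass}
\sum_{I}[p^2]^*(f_IU)\cdot x^I,\qquad f_I\in A_*,
\end{equation}
where $I$ ranges over $\{0,\dots,q-1\}^p$ and $x^I=\prod_jx_j^{I_j}$.

Let $P=\bigoplus_{i=0}^{q-1}S^{-2i}$, and map $P$ to $A$ non-equivariantly by the classes $1,x_0,\dots,x_0^{q-1}$. Composing with the norm gives an equivariant map
\[\nu:P^{\otimes p}\to A^{\otimes p}\to A,\]
which is $x^I$ on the sphere indexed by $I$. By \eqref{eq:weierstrass}, the equivariant map
\[M\otimes P^{\otimes p}\xrightarrow{\ [p^2]^*\otimes\nu\ }M'\otimes A\longrightarrow M'\]
is an equivalence. The splitting $S^0\to P\to S^0$ makes $S^0=(S^0)^{\otimes p}$ an equivariant summand of $P^{\otimes p}$, on which $\nu$ is the unit. Let $\sigma$ be the projection of $M'$ to the corresponding summand $M$. It is left inverse to $[p^2]^*$, and it sends the element \eqref{eq:weierstrass} to $f_{(0,\dots,0)}U$.
\end{proof}

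\begin{lem}\label{lem:trace}
There is a non-equivariant $A$-module map $\psi:M\to M'$ such that $\phi$ and $\tr(\psi)$ induce the same map $\pi_*^eM/\m\to\pi_*^eM'/\m$.
\end{lem}

\begin{proof}
In the endomorphism ring of $F$ over $K_*$ we have
\[(g-1)(1+g+\dots+g^{p-1})=0.\]
This ring has no zero divisors, since a composite of nonzero power series without constant term over a domain is nonzero. As $g\neq1$, the second factor vanishes. By \eqref{eq:c}, this says that $c\in\Abar$ vanishes on the diagonal $x_0=\dots=x_{p-1}$. Hence so does the invariant element $\Nm(c)=\prod_j\gamma^jc$, which is a unit multiple of $c^p$.

An invariant element of $\Abar$ that vanishes on the diagonal is a trace. Indeed, $C_p$ permutes freely all monomials other than the powers of $x_0\cdots x_{p-1}$, so every invariant has the form
\[\Tr(z)+\sum_i b_i(x_0\cdots x_{p-1})^i,\qquad b_i\in K_*.\]
In characteristic $p$ its restriction to the diagonal is $\sum_ib_ix_0^{pi}$, which vanishes only if all $b_i$ do. We may therefore write $\Nm(c)=\Tr(z)$. Then $w=z/\Nm(c)$ has degree zero and satisfies
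\[w\in c^{-p}\Abar,\qquad \Tr(w)=1.\]

Now $a=cU$ and $a'=[p^2]_F(c)\,U'$ are invariant. Sending each of them to $1$ gives equivariant identifications
\[\pi_*^eM/\m\cong c^{-1}\Abar\qquad\text{and}\qquad\pi_*^eM'/\m\cong c^{-q}\Abar\]
with submodules of $\Abar[c^{-1}]$. Under these, $\phi$ is the inclusion, because it is $\Abar$-linear and sends $a$ to $a'$. Since $q\geq p+1$, multiplication by $w$ also carries $c^{-1}\Abar$ into $c^{-q}\Abar$. As $M$ is non-equivariantly free over $A$, this multiplication lifts to an $A$-module map $\psi$. Modulo $\m$, the map $\tr(\psi)$ is multiplication by $\Tr(w)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Consider the equivariant map
\[T=\sigma\circ(\phi-\tr(\psi)):M\to M.\]
On $\pi_*^eM$ it is $R_*$-linear, and by Lemma \ref{lem:trace} its image lies in $\m\cdot\pi_*^eM$. Since $\pi_*^eM$ is $\m$-adically complete, $1-T$ is bijective on $\pi_*^eM$, and so is an equivalence of Borel $C_p$-spectra.

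By \eqref{eq:two-ways} and Lemma \ref{lem:split}, we have $\sigma\phi a=a$ in $\pi_0^{C_p}M$. Therefore
\[(1-T)a=\sigma\bigl(\tr(\psi)\,a\bigr)=\tr(\sigma\psi a).\]
Applying the equivariant map $(1-T)^{-1}$ gives $a=\tr(y)$, where $y=(1-T)^{-1}\sigma\psi a$. Finally, $y\equiv\sigma\psi a$ modulo $\m$, and $\sigma\psi a$ has the same constant term as $\psi a=c\cdot\psi(U)$, which is zero.
\end{proof}

\section{Examples of $\mu_p$-orientations}\label{sec:examples}

We now deduce Theorems \ref{thm:E} and \ref{thm:tmf} from Corollary \ref{cor:LT}.

\subsection{Morava $E$-theory}

The Goerss--Hopkins--Miller theorem \cite{GH,Lurie} provides an $\mathbb{E}_\infty$-ring $E=E(k,\Gamma)$, functorial in $(k,\Gamma)$, with
\[E_*\cong\mathbb{W}(k)\llbracket u_1,\dots,u_{h-1}\rrbracket[u^{\pm1}],\qquad |u_i|=0,\quad |u|=-2,\]
whose formal group is naturally the universal deformation of $\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm:E}]
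Conditions (1) and (2) of Definition \ref{dfn:LT} hold for $\m=(p,u_1,\dots,u_{h-1})$, with $K_*=k[u^{\pm1}]$. The generator $\gamma$ fixes $k$, so it multiplies $u\in K_*$ by a $p$th root of unity in $k$, necessarily $1$. Its action on $E^0(\CP^\infty)/\m=\mathcal{O}_\Gamma$ is induced by the given automorphism of $\Gamma$, and is non-trivial. So $E$ is of Lubin--Tate type, and Corollary \ref{cor:LT} applies.
\end{proof}

\subsection{The spectrum $\tmf(2)$}

Here $p=3$. We first orient a completion of $\tmf(2)$, and then observe that the obstruction to an orientation is detected in that completion.

\begin{rec}[\cite{Sto}; see also \cite{HL}]
The $\mathbb{E}_\infty$-ring $\Tmf(2)$ has an action of $C_3\subset\mathrm{GL}_2(\F_2)$, and we regard it as a Borel $C_3$-spectrum. The genuine $C_3$-spectrum $\tmf(2)$ is its equivariant connective cover. Let $R$ be the Borel spectrum underlying $\tmf(2)$. Then
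\[R_*=\Z_{(3)}[\lambda_1,\lambda_2],\qquad|\lambda_i|=4,\qquad\gamma\lambda_1=\lambda_2-\lambda_1,\qquad\gamma\lambda_2=-\lambda_1,\]
and the formal group of $R$ is that of the curve $t^2=s(s-\lambda_1)(s-\lambda_2)$. Put $v=\lambda_1+\lambda_2$. The Hasse invariant of the curve is $-v$, so the class $v_1=[\CP^2]\in R_4$ is congruent to $\pm v$ modulo $3$.
\end{rec}

Let $\Rhat$ be obtained from $R$ by inverting the invariant element $\lambda_1\cdot\gamma\lambda_1\cdot\gamma^2\lambda_1$ and completing at the invariant ideal $\m=(3,v)$. Both operations are functorial, so $R\to\Rhat$ is an equivariant map of $\mathbb{E}_\infty$-rings.

\begin{lem}\label{lem:Rhat}
The ring $\Rhat$ is of Lubin--Tate type.
\end{lem}

\begin{proof}
The residue ring is $K_*=\F_3[\lambda_1^{\pm1}]$. The action on it is trivial, since $\gamma\lambda_1=\lambda_1+v-3\lambda_1$. Over $K_*$ the curve is smooth, so its formal group has finite height.

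It remains to see that $\gamma x\not\equiv x$ modulo $\m$. The logarithm $x+\frac{v_1}{3}x^3+\cdots$ is the rational first Chern class, and hence is invariant. So the coefficient of $x^3$ in $\gamma x$ is $(v_1-\gamma v_1)/3$. Writing $v_1=\pm v+3r$ and using $v-\gamma v=3\lambda_1$, we find that this coefficient is $\pm\lambda_1+(r-\gamma r)$, which is $\pm\lambda_1\neq0$ in $K_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tmf}]
Let $S^{-1-\spoke}$ be the dual of $S^{1+\spoke}$, and set
\[W=\Sigma^{-1}S^{-1-\spoke}\otimes\bigl(\Sigma^\infty\CP^\infty_{\mu_3}/S^{1+\spoke}\bigr).\]
The obstruction to a $\mu_3$-orientation of $R$ is a class $o\in[W,R]^{C_3}$. It maps to zero in $[W,\Rhat]^{C_3}$ by Lemma \ref{lem:Rhat} and Corollary \ref{cor:LT}. The underlying spectrum of $W$ has cells only in odd dimensions $\geq1$.

Let $Z$ be an equivariant $R$-module with even underlying homotopy, and let $t\in\pi_*^{C_3}R$ be a transfer of even degree. Then
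\[[W,Z]^{C_3}\to[W,Z/t]^{C_3}\]
is injective. Indeed, its kernel consists of multiples of $t$. These are transfers by the Frobenius relation, and the non-equivariant group $[W,Z]$ is zero.

Take $t_1=\tr(1)$ and $t_2=\tr(\lambda_1^2)$. Their underlying classes are $3$ and
\[\lambda_1^2+(\lambda_2-\lambda_1)^2+\lambda_2^2\equiv2v^2\pmod 3,\]
which form a regular sequence in both $R_*$ and $\Rhat_*$. Applying the previous paragraph twice, we see that $[W,R]^{C_3}$ injects into $[W,R/(t_1,t_2)]^{C_3}$. On underlying homotopy, the map $R/(t_1,t_2)\to\Rhat/(t_1,t_2)$ is
\[\F_3[\lambda_1,v]/(v^2)\to\F_3[\lambda_1^{\pm1},v]/(v^2).\]
This is an isomorphism in degrees $\geq1$. Since $W$ is $1$-connective, the map induces an isomorphism on $[W,-]^{C_3}$. So $[W,R]^{C_3}$ injects into $[W,\Rhat/(t_1,t_2)]^{C_3}$. This injection factors through $[W,\Rhat]^{C_3}$, and hence $o=0$.

Thus $R$ is $\mu_3$-orientable, and so is $\Tmf(2)$. To pass to the genuine spectrum $\tmf(2)$, note that
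\[S^{-1-\spoke}\otimes S^{1+\spoke}\qquad\text{and}\qquad S^{-1-\spoke}\otimes\Sigma^\infty\CP^\infty_{\mu_3}\]
are connective genuine $C_3$-spectra. Their underlying spectra are connective, and so are their geometric fixed points $S^0$ and $\Sigma^{-1}\Sigma^\infty BC_3$. Maps from either of them to $\Tmf(2)$ therefore lift uniquely to $\tmf(2)$. The first lifting property shows that the lift of an orientation, provided by the second, still extends the unit.
\end{proof}

\section{The span of $\vot$}\label{sec:span}

In this section we prove Theorem \ref{thm:span}. Let $R$ be $\tmf(2)$ or a Lubin--Tate theory, with any $\mu_p$-orientation, and put $H=R_{2p-2}$. Choose a complex orientation of $R$ and let $v_1=[\CP^{p-1}]\in H$. Modulo $p$, this class is independent of the choice, and in particular invariant.

\begin{rec}[{\cite[\S6]{HSW}}]
The Pontryagin product and the $\mu_p$-orientation give an equivariant homomorphism
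\[\Phi:\Sym^p\Lambda\to\pi_{2p}^e\Sigma^\infty\Cmu\to\pi_{2p}^e\Sigma^{1+\spoke}R=\Lambda\otimes H.\]
Choose a generator $\beta$ of the $\Z_{(p)}[C_p]$-module $\Lambda$. Following a suggestion of Hill, $\vot$ is defined to be the norm of $\beta$. Its underlying class is the image of $N=\prod_j\gamma^j\beta\in\Sym^p\Lambda$. The \emph{span} of $\vot$ is the image of $\Phi(N)$, viewed as an equivariant map $\Lambda^\vee\to H$.
\end{rec}

For a functional $\ell$ on $\Lambda$, write $\Phi_\ell=(\ell\otimes1)\Phi$. Let $\zeta$ be a primitive $p$th root of unity, and extend $\Phi$ linearly over $\Z[\zeta]$.

\begin{lem}\label{lem:power}
For $\ell\in\Lambda^\vee$ and $b\in\Lambda\otimes\Z[\zeta]$, we have $\Phi_\ell(b^p)\equiv\ell(b)^pv_1$ modulo $p$.
\end{lem}

\begin{proof}
Rationally, a class in $R^*(\Cmu)$ is a power series on $\Lambda$, and its pairing with $b^p$ is $p!$ times the value at $b$ of its homogeneous part of degree $p$. The Chern class attached to $\ell$ is $\exp_F(\ell)$. Since $\log_F(t)=\sum_j[\CP^{j-1}]t^j/j$, the series $\exp_F(t)+v_1t^p/p$ has coefficients in $R_*$ through degree $p$.

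The $\ell$-component of the $\mu_p$-orientation agrees with this Chern class on the $2$-skeleton, so differs from it by a series in products of two or more Chern classes. Its degree $p$ part is therefore $-v_1\ell^p/p$ plus a polynomial with coefficients in $H$. Now use $-(p-1)!\equiv1$ modulo $p$.
\end{proof}

\begin{lem}\label{lem:traceless}
There is a class $\tilde v\in H$ with $\tilde v\equiv v_1$ modulo $p$ and $\Tr(\tilde v)=0$.
\end{lem}

\begin{proof}
Let $\ell$ be the first coordinate on $\Lambda\subset\Z_{(p)}^{\,p}$, so that $\Tr(\ell)=0$. The vector $b=(1,\zeta,\dots,\zeta^{p-1})$ is an eigenvector of $\gamma$, so $b^p$ is invariant. Hence $\Phi_\ell(b^p)\in H\otimes\Z[\zeta]$ has trace zero, and by Lemma \ref{lem:power} it is congruent to $v_1$. Let $\tilde v$ be its coefficient of $1$ in the basis $1,\zeta,\dots,\zeta^{p-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
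For $\tmf(2)$, let $V=H/3$ and $k=\F_3$. For a Lubin--Tate theory of height $p-1$, let $V=H/(p,\m^2)$. In both cases $V$ is a $k[C_p]$-module of dimension $p-1$ in which $v_1\neq0$. By the dimension, $\Tr=(\gamma-1)^{p-1}$ vanishes on $V$. It suffices, using Nakayama's lemma in the case of $\tmf(2)$, to prove that the map
\[k\otimes\Lambda^\vee\to V\]
induced by $\Phi(N)$ is injective. If its kernel were nonzero, it would contain a nonzero invariant vector. The invariants are spanned by the functional $\epsilon:\Lambda\to\F_p$ with $\epsilon(\gamma^j\beta)=1$ for all $j$. So we need only show that $\Phi_\epsilon(N)\neq0$ in $V$.

Since $\Tr(\beta)=0$, the multinomial theorem gives
\[0=\Tr(\beta)^p=\Tr(\beta^p)+p!\,N+p\,\Tr(s)\]
for some $s\in\Sym^p\Lambda$. By Lemma \ref{lem:power} we may write $\Phi(\beta^p)=\beta\otimes\tilde v+pr$, with $\tilde v$ as in Lemma \ref{lem:traceless}. Applying $\Phi$ to the equation above, using $\Tr(\beta)=0$ once more, and dividing by $p$, we obtain
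\[-(p-1)!\,\Phi(N)=\sum_j\gamma^j\beta\otimes\frac{\gamma^j\tilde v-\tilde v}{p}+\Tr\bigl(r+\Phi(s)\bigr).\]
Apply $\epsilon\otimes1$ and pass to $V$. The last term becomes a trace, and so vanishes. What remains is
\[\Phi_\epsilon(N)=\frac{\Tr(\tilde v)-p\tilde v}{p}=-\tilde v=-v_1\neq0.\qedhere\]
\end{proof}

\end{document}
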